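\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\oo}{\otimes}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\opmod}{\operatorname{mod}}

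\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm-simples}{Theorem on Simple $\D$-modules}
\newtheorem*{thm-category}{Theorem on the Category of Equivariant $\D$-modules}
\newtheorem*{thm-type}{Theorem on the Representation Type}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Equivariant $\D$-modules on binary forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Sym^d\C^2$ with $d\geq 3$, and let $Z\subset X$ be any finite union of $\GL_2$-orbit closures. We present the category of $\GL_2$-equivariant coherent $\D_X$-modules supported in $Z$ by an explicit quiver with quadratic relations, which is read off from the curves $f=1$ attached to the forms $f\in Z$. For every $Z$ we decide whether this quiver is of finite, tame or wild representation type. The case $d=3$, $Z=X$ is the category studied by L\H{o}rincz, Raicu and Weyman, and our result corrects one family of relations in their description. We finish by computing local cohomology with support in the four-dimensional orbit closures.
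\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex vector space with basis $x,y$, and let $X=\Sym^dW$ be the space of binary forms of degree $d\geq3$. The orbits of $\GL=\GL(W)$ on $X$ are the following, with subscripts recording dimensions.
\begin{itemize}
\item The origin $O_0$.
\item The orbit $O_2$ of $x^d$, whose closure is the cone over the rational normal curve.
\item The orbits $O_3^a$ of $x^{d-a}y^a$, for $1\leq a\leq d/2$.
\item The orbits $O_4^f$ of the forms $f=\prod_{r=1}^n\lambda_r^{m_r}$ with $n\geq3$ pairwise non-proportional linear factors $\lambda_r$. The stabilizer $K_f$ of such a form is finite.
\end{itemize}
For $d\geq4$ there are infinitely many orbits, but each orbit closure contains only finitely many \cite[Proposition~2.1]{AF}. For a closed $\GL$-stable subset $Z\subset X$, let $\opmod^Z_{\GL}(\D_X)$ be the category of equivariant coherent $\D_X$-modules supported in $Z$. If $Z$ contains infinitely many orbits, this category has infinitely many simple objects, so it is not the module category of a finite-dimensional algebra. We determine it in all remaining cases: \emph{from now on $Z$ is an arbitrary finite union of orbit closures.}

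The group $\mu_d\subset\GL$ of scalar $d$-th roots of unity acts trivially on $X$. The category is therefore a direct sum of subcategories $\A_\chi$, on which $\mu_d$ acts by a character $\chi$. We fix $\chi$, and a representative $f$ of each four-dimensional orbit in $Z$. The simple objects are easy to list.

\begin{thm-simples}
The simple objects of $\A_\chi$ are those modules in the following list whose support lies in $Z$:
\begin{itemize}
\item one module $E$ with support $O_0$, if $\chi=1$;
\item one module $D$ with support $\ol{O_2}$;
\item one module $P_a$ with support $\ol{O_3^a}$, for each $a<d/2$ with $\chi^a=1$;
\item two modules $P^+,P^-$ with support $\ol{O_3^{d/2}}$, if $d$ is even and $\chi^{d/2}=1$;
\item one module $L_\rho$ with support $\ol{O_4^f}$, for each $f$ and each irreducible representation $\rho$ of $K_f$ on which $\mu_d$ acts by $\chi$.
\end{itemize}
\end{thm-simples}

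The extensions between these modules are governed by the smooth completion $Y_f$ of the (possibly disconnected) curve $\{v\in W^*:f(v)=1\}$. Let $\partial_f\subset Y_f$ be the set of points at infinity. Each of them lies over a root of $f$. We set
\[
B_\rho=(\rho\oo\C^{\partial_f})^{K_f},\qquad C_\rho=(\rho\oo H^0(Y_f))^{K_f}\subset B_\rho,\qquad H_\rho=(\rho\oo H^1(Y_f))^{K_f},
\]
and grade $B_\rho=\bigoplus_mB_\rho^m$ by the multiplicity $m$ of the root. Given a function $\psi$ on $\partial_f$ and a component $Y'$ of $Y_f$, average $\psi$ over the points of $Y'$ above each root, add these $n$ averages, and divide by $n-2$. We let $\Pi\psi$ take the resulting value on $Y'\cap\partial_f$. This defines an operator $\Pi$ on $B_\rho$ with image $C_\rho$.

Let $\Q$ be the quiver whose vertices are the simple objects of $\A_\chi$, with arrows of the following kinds (the stars are only labels):
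\[
\xymatrix@=3pc{
& L_\rho\ar@<.5ex>[d]^{\a}\ar@<.5ex>[dr]^{\g} & \\
E\ar@<.5ex>[r]^{\e^*} & P\ar@<.5ex>[l]^{\e}\ar@<.5ex>[u]^{\a^*}\ar@<.5ex>[r]^{\b} & D\ar@<.5ex>[l]^{\b^*}\ar@<.5ex>[ul]^{\g^*}}
\]
In each direction, the number of arrows between $L_\rho$ and $P_a$, $P^\pm$, $D$ is $\dim B^a_\rho+\dim B_\rho^{d-a}$, $\dim B_\rho^{d/2}$, $\dim H_\rho$ respectively. A single pair of opposite arrows joins $D$ to each of $P_a,P^+$, and joins $E$ to each of $P_a,P^-$.

To write the relations, we package a representation $V$ of $\Q$ as follows, putting $V(M)=0$ for absent vertices $M$. Let $V_0=V(E)$, $V_2=V(D)$ and $V_3=\bigoplus_{m=1}^{d-1}V_3^m$, where
\[
V_3^a=V_3^{d-a}=V(P_a)\quad(a<d/2),\qquad V_3^{d/2}=V(P^+)\oplus V(P^-).
\]
Let $\sigma$ be the involution of $V_3$ that swaps the two copies of $V(P_a)$ and acts by $\pm1$ on $V(P^\pm)$. Write $V_3^\pm$ for its eigenspaces and $e_\pm=(1\pm\sigma)/2$. Put $\sB=\bigoplus_\rho V(L_\rho)\oo B_\rho$, and define $\sC$ and $\sH$ in the same way from $C_\rho$ and $H_\rho$. On $V_3$ and on $\sB$, let $\tau$ be multiplication by $1-2m/d$ in degree $m$; note that $\sigma\tau=-\tau\sigma$ on $V_3$. The arrows of $\Q$ are the entries of linear maps
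\[
\sB\underset{\a^*}{\overset{\a}{\rightleftarrows}}V_3,\qquad
V_3^+\underset{\b^*}{\overset{\b}{\rightleftarrows}}V_2,\qquad
\sH\underset{\g^*}{\overset{\g}{\rightleftarrows}}V_2,\qquad
V_3^-\underset{\e^*}{\overset{\e}{\rightleftarrows}}V_0,
\]
where $\a,\a^*$ preserve the degree $m$. We extend $\b$ and $\e$ by zero on the other eigenspace, and we compose from right to left.

\begin{thm-category}
For all $d\geq3$, all $Z$ and all $\chi$, there is an equivalence $\A_\chi\simeq\rep(\Q,\I)$ that sends each simple module to the simple representation at the corresponding vertex. The set of relations $\I$ consists of the entries of
\begin{gather}
\a^*\a=\a^*\sigma\a=0,\qquad\g^*\g=0,\qquad\b^*\g=0,\qquad\g^*\b=0,\tag{R1}\\
\b\a\Pi=0,\qquad\Pi\a^*\b^*=0,\tag{R2}\\
\a\a^*\sigma=\sigma\a\a^*,\qquad\b^*\b+e_+\a\Pi\a^*e_+=0,\tag{R3}\\
\b\b^*+\g\g^*=0,\tag{R4}
\end{gather}
together with the following when $\chi=1$ (in which case $\tau-\Pi$ is invertible on $\sB$):
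\begin{gather}
\e\a(1-\tau\Pi)=0,\qquad(1-\Pi\tau)\a^*\e^*=0,\qquad\e^*\e+e_-\a(\tau-\Pi)^{-1}\a^*e_-=0,\tag{R5}\\
\e\tau\b^*=0,\qquad\b\tau\e^*=0,\qquad\e(1-\tau^2)\e^*=0.\tag{R6}
\end{gather}
\end{thm-category}

The closest earlier work is that of L\H{o}rincz, Raicu and Weyman \cite{LRW}, which treats $d=3$, $Z=X$. Our theorem recovers their quiver, but not all of their relations. The four $2$-cycles at their central vertex $p$ are stated there to vanish, and we find that they are non-zero and proportional to one another. Remark~\ref{rem:cubic} explains the discrepancy. Quivers have also been determined for spherical representations \cite{LW}, and for further representations with finitely many orbits \cite{Pe,LP1,LWe,LP2}. For general $d$, the simple modules supported on $\ol{O_2}$ were studied by Raicu \cite{Ra}. We know of no earlier description of the category for $d\geq4$ on the larger orbit closures.

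The category for cubics is tame \cite{LRW}. Our presentation shows how rarely this happens.

\begin{thm-type}
The category $\opmod^Z_{\GL}(\D_X)$ is
\begin{itemize}
\item of finite type if $\dim Z\leq3$ and $Z$ contains at most one $O_3^a$ with $a<d/2$;
\item tame and domestic if $Z=\ol{O_4^f}$ with $f=(x^3+y^3)^{d/3}$ (for $3\mid d$) or $f=(x^4+xy^3)^{d/4}$ (for $4\mid d$);
\item tame and non-domestic if $Z=\ol{O_3^a}\cup\ol{O_3^b}$ with $a<b<d/2$;
\item wild in all other cases.
\end{itemize}
\end{thm-type}

The proof in \cite{LRW} rests on $\GL$-characters and the Fourier transform. We use neither, and we do not compute characters. Instead we read the quadratic part of the relations from products of extension classes, as in Koszul duality \cite{BGS}. We compute these products on the resolution of $\ol{O_4^f}$ constructed by Aluffi and Faber \cite{AF}, using intersection forms in the manner of \cite{dCM}. A change of generators then removes all terms of higher order.

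Section~\ref{sec:prelim} collects general facts on extensions and quivers. Section~\ref{sec:simples} constructs the simple modules and finds their stalks. Section~\ref{sec:category} proves the theorems on the category and on its representation type, and Section~\ref{sec:loccoh} gives an application to local cohomology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant $\D$-modules}
Since $Z$ has finitely many orbits, the objects of $\opmod^Z_{\GL}(\D_X)$ are regular holonomic (apply \cite[Theorem~11.6.1]{HTT} by induction on the orbits in the support). We identify them with equivariant perverse sheaves via the de Rham functor. The simple objects supported on the closure of an orbit $O=\GL/K$, and on nothing smaller, correspond to the irreducible representations of $K/K^0$. The category is equivalent to that of finite-dimensional modules over a finite-dimensional algebra \cite[Theorem~4.3]{Vi}, \cite[Theorem~3.4]{LW}.

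We write $\EE^k(M,M')=\Hom(M,M'[k])$, computed in the equivariant derived category \cite{BL}. The Yoneda groups of the abelian category satisfy $\Ext^1=\EE^1$ and $\Ext^2\subset\EE^2$, compatibly with products \cite[Remarque~3.1.17]{BBD}. For a point $z\in O$ with stabilizer $K$, put
\[
s^p_O(M)=H^{-\dim O-p}(M_z).
\]
This is a representation of $K/K^0$. For simple $M$ it vanishes when $p<0$, and also when $p=0$ unless $\ol O$ is the support of $M$.

\begin{lemma}\label{lem:bound}
For simple objects $M,M'$ we have
\[
\dim\EE^k(M,M')\leq\sum_{O=\GL/K}\ \sum_{p+q+2i=k}\dim\Bigl(H^{2i}(BK^0)\oo\Hom\bigl(s_O^p(M),s_O^q(M')\bigr)\Bigr)^{K/K^0}.
\]
\end{lemma}

\begin{proof}
Removing one orbit at a time bounds the left side by $\sum_O\dim\Hom(i_O^*M,i_O^!M'[k])$. The cohomology of $i_O^!M'$ in degree $-\dim O+q$ is dual to $s_O^q(\mathbb{D}M')$. The local system defining $M'$ has finite monodromy, so the Verdier dual $\mathbb{D}M'$ is the complex conjugate of $M'$. Hence $s_O^q(\mathbb{D}M')^*\simeq s_O^q(M')$. Now filter both complexes by truncations. Between equivariant local systems on $O$ with fibres $\rho,\rho'$, the morphisms of degree $j$ are $(H^j(BK^0)\oo\Hom(\rho,\rho'))^{K/K^0}$, and this vanishes for odd $j$.
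\end{proof}

\subsection{Quivers and their representations}
Let $A=\C\Q/I$ be a finite-dimensional algebra with $I$ admissible. We write $J$ for the ideal generated by the arrows, both in $\C\Q$ and in $A$. The following is standard (see \cite{Bo} and \cite{Ke}).

\begin{lemma}\label{lem:yoneda}
Let $\mathcal S$ be the sum of the simple $A$-modules. Then $\Ext^1(\mathcal S,\mathcal S)$ is dual to $J/J^2$, and $\Ext^2(\mathcal S,\mathcal S)$ is dual to $I/(IJ+JI)$. Up to sign, the Yoneda product is the transpose of the natural map $I/(IJ+JI)\to J^2/J^3$, where $J\subset\C\Q$.
\end{lemma}

\begin{lemma}\label{lem:type}
Suppose that $\Q$ is obtained from a connected bipartite graph $\Gamma$ by replacing each edge with two opposite arrows.
\begin{itemize}
\item[(a)] If $\Gamma$ is neither Dynkin nor extended Dynkin, then $A$ is wild.
\item[(b)] Assume that $J^3=0$ in $A$, and that each indecomposable projective of Loewy length three is injective. Then $A$ is of finite type if $\Gamma$ is Dynkin, and it is tame and domestic if $\Gamma$ is extended Dynkin.
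\end{itemize}
\end{lemma}

\begin{proof}
(a) Orient all edges of $\Gamma$ from one part to the other. There are no paths of length two, so every representation of this oriented graph is an $A$-module.

(b) Let $M$ be indecomposable with $J^2M\neq0$. Some map from an indecomposable projective $\mathcal P$ to $M$ is non-zero on $J^2\mathcal P$, which is the simple socle of $\mathcal P$. This map is injective and splits, so $M\simeq\mathcal P$. All other indecomposables are $A/J^2$-modules. These are classified by the separated quiver \cite[Section~X.2]{ARS}, which consists of two copies of $\Gamma$.
\end{proof}

\section{The simple equivariant $\D$-modules on binary forms}\label{sec:simples}

Let $X^\circ=X\setminus\{0\}$. To a map $\PP\to\PP X$ we attach the $\C^*$-bundle $\PP\times_{\PP X}X^\circ$, and we write $\pi$ for its projection to $X^\circ$. A divisor on $\PP$ and its preimage in the bundle have the same name. We let $\xi\in H^2(\PP)$ be $2/d$ times the pull-back of the hyperplane class.

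\subsection{Forms with at most two roots}
The stabilizer of $x^d$ has component group $\mu_d$. Let $\K$ be the rank one local system on $O_2$ with character $\chi$, trivialized at $x^d$. On $X^\circ$ we have $D=\K[2]$.

For $1\leq m\leq d-1$, map $\PP_m=\PP W\times\PP W$ to $\PP X$ by $(l_1,l_2)\mapsto l_1^{d-m}l_2^m$. Let $h_1,h_2$ be the hyperplane classes of the factors. Put $\Delta=h_1+h_2$, the class of the diagonal, and $\theta=h_1-h_2$. With $\tau=1-2m/d$ we have
\begin{equation}\label{eq:Pm}
\xi=\Delta+\tau\theta,\qquad\Delta^2=2,\qquad\Delta\theta=0,\qquad\theta^2=-2.
\end{equation}
The associated bundle is $U_m=(W\setminus0)^2/K_m$, where $K_m=\{(s,t):s^{d-m}t^m=1\}$. The group $\mu_d$ surjects onto $K_m/K_m^0$, and the characters of this quotient are the $\chi$ with $\chi^m=1$. For such $\chi$ we obtain a rank one equivariant local system $\K_m$ on $U_m$, which we trivialize at $(x,x)$. It restricts to $\K$ on the diagonal. Since $\pi_1(U_m)$ is generated by a loop in a fibre, every equivariant local system on $U_m$ with central character $\chi$ is a sum of copies of $\K_m$.

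The swap $\sigma:U_m\to U_{d-m}$ lifts to these local systems, compatibly with the trivializations. It fixes $\xi$ and $\Delta$, and it negates $\theta$. The maps $\pi:U_m\to X^\circ$ are finite. Over the orbit of $x^{d-m}y^m$ they have degree one, or degree two if $m=d/2$. So on $X^\circ$ we have
\[
P_a=\pi_*\K_a[3]\quad(a<d/2),\qquad P^+\oplus P^-=\pi_*\K_{d/2}[3],
\]
where $P^\pm$ are the eigenspaces of $\sigma$. The stabilizer of $x^{d-a}y^a$ is $K_a$ if $a<d/2$. If $a=d/2$ it is generated by $K_a$ and the swap of $x,y$. Hence these are all the simple modules attached to the orbits $O_3^a$, and the Theorem on Simple $\D$-modules follows.

\subsection{Forms with at least three roots}
Let $f=\prod_{r=1}^n\lambda_r^{m_r}$. Following \cite[Proposition~1.2]{AF}, let $\PP_f$ be the blow-up of $\PP\End(W)$ along the $n$ disjoint lines $\{g:g\lambda_r=0\}$. Each map $g\mapsto[g\lambda_r]$ becomes regular on $\PP_f$, and hence so does $g\mapsto[gf]$. The group $\GL\times K_f$ acts on $\PP_f$ and on the associated bundle $U_f$.

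The complement of $\operatorname{PGL}_2$ in $\PP_f$ consists of the exceptional divisors $T_r$ and the strict transform $R$ of the quadric $\det=0$. On $T_r$, the lines $[g\lambda_s]$ with $s\neq r$ all equal one line $l_1$, while $l_2=[g\lambda_r]$ is arbitrary. This identifies $T_r$ with $\PP_{m_r}$ over $\PP X$, with normal bundle $\Hom(l_1,l_2)$. The divisor $R$ meets $T_r$ in the diagonal. In $U_f$ we have $R=F\times O_2$, where $F\simeq\PP W^*$ is the fibre over $x^d$. The curve $F$ meets $T_r$ transversally, at the $r$-th root of $f$.

Let $h$ be the hyperplane class of $\PP\End(W)$, and let $\tau_r=1-2m_r/d$. In $H^2(\PP_f)$ we have $R=2h-\sum T_r$ and $\xi=\frac2d\sum m_r(h-T_r)$. Therefore
\begin{equation}\label{eq:Pf}
\xi=R+\sum_r\tau_rT_r,\qquad T_r|_{T_r}=\theta,\qquad R|_{T_r}=\Delta,\qquad R\cdot F=2-n,\qquad\sum_r\tau_r=n-2.
\end{equation}

The map $g\mapsto([g],gf)$ makes $\{g\in\End(W):gf\neq0\}$ an \'etale $\mu_d$-cover of $U_f\setminus\bigcup T_r$. It extends to a smooth cyclic cover $\nu$ of $U_f$. Near $T_r=\{z=0\}$, this cover is obtained by extracting a $d$-th root of $z^{m_r}$ and normalizing. The solutions of $gf=x^d$ are the maps $g=x\oo v$ with $f(v)=1$, so $\nu^{-1}(F)=Y_f$.

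Put $\K_\rho=(\rho\oo\nu_*\C)^{\mu_d}$. This sheaf is locally constant near $T_r$ if $\chi^{m_r}=1$, and it has zero stalks on $T_r$ otherwise. Comparing stalks over $x^d$, we get
\begin{equation}\label{eq:restrict}
\Bigl(\bigoplus_{m_r=m}\K_\rho|_{T_r}\Bigr)^{K_f}=B_\rho^m\oo\K_m,\qquad
\K_\rho|_R=\K_\rho|_F\boxtimes\K,\qquad
H^\bullet(F,\K_\rho)^{K_f}=C_\rho\oplus H_\rho\oplus\omega C_\rho,
\end{equation}
where $\omega\in H^2(F)$ is the class of a point. The Gysin map from the roots to $F$ is
\begin{equation}\label{eq:gysin}
B_\rho\longrightarrow\omega C_\rho,\qquad b\longmapsto(n-2)\,\omega\,\Pi b.
\end{equation}
Indeed, if $\K_\rho|_F$ is constant, the Gysin map adds the values at the $n$ roots. If it is not constant, then $C_\rho=0$.

The map $\pi:U_f\to X^\circ$ is finite away from $O_2$. Over $O_2$, which has codimension two in the image, its fibres are curves. So $\pi$ is semismall, and the decomposition theorem \cite[6.2.5]{BBD} gives
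\begin{equation}\label{eq:decomp}
(\pi_*\K_\rho)^{K_f}[4]=L_\rho\oplus(C_\rho\oo D)\qquad\text{on }X^\circ.
\end{equation}
Since $R\cdot F\neq0$, the second summand is the image of the Gysin map of $R$. The first is the kernel of restriction to $R$ followed by integration along $F$.

Suppose now that $\chi=1$. Then $H_\rho=0$, because $Y_f/\mu_d=\PP^1$. We may regard $B_\rho$ as a space of $\rho$-valued functions on the roots, and $\Pi$ is the $n\times n$ matrix with all entries $1/(n-2)$. By \eqref{eq:Pf} we have $\Pi\tau\Pi=\Pi$. The decomposition theorem gives $H^\bullet(\PP_f)=IH^\bullet\oplus\C R\oplus\C F$, where $IH^\bullet$ is concentrated in even degrees and $IH^2$ is the annihilator of $F$. The classes $\bar T_r=T_r+R/(n-2)$ form a basis of $IH^2$. We write $\bar Tb=\sum_rb_r\bar T_r$.

\begin{lemma}\label{lem:lefschetz}
For $\chi=1$ the matrix $N=\tau-\Pi$ is invertible. We have $\xi=\sum\tau_r\bar T_r$ and $(\bar Tb)|_{T_r}=b_r\theta+(\Pi b)_r\Delta$. The component of $\sum b_rT_r^2$ in $IH^4$ is $\xi\,\bar TN^{-1}b$.
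\end{lemma}

\begin{proof}
The two formulas follow from \eqref{eq:Pf}. The class $\xi R$ is a multiple of $F$, so it annihilates $IH^2$. Using \eqref{eq:Pm} we get
\[
\xi\bar T_r\bar T_s=\xi T_r\bar T_s=-2\tau_r\delta_{rs}+\frac2{n-2}=-2N_{rs},\qquad T_r^2\bar T_s=-2\delta_{rs}.
\]
The first pairing is non-degenerate by the hard Lefschetz theorem \cite[6.2.10]{BBD}. A class in $IH^4$ is determined by its pairing with $IH^2$, which gives the last claim.
\end{proof}

\subsection{Stalks}
Given a vector space $V(M)$ for each simple object $M$, put
\[
\VV=\bigoplus_MV(M)\oo M=\VV_0\oplus\VV_2\oplus\VV_3\oplus\VV_4,
\]
where we group the summands by the dimension of their support. On $X^\circ$ we have $\VV_3=(\bigoplus_mV_3^m\oo\pi_*\K_m)^\sigma[3]$. Let $\Phi_0=H^\bullet_{\C^*}(X,-)$ be equivariant hypercohomology for the centre $\C^*\subset\GL$. It is a module over $H^\bullet(B\C^*)=\C[\xi]$, where the generator is normalized to restrict to $\xi$ on $\PP X$.

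\begin{lemma}\label{lem:stalks}
The non-zero spaces $s_O^p(\VV_k)$ for $\dim O\leq3$ are given in the table below, whose last column occurs only for $\chi=1$. When $m=d/2$, the swap of $x,y$ exchanges the two copies of $\sB^m$.
\[
\begin{array}{c|c|c|c}
&x^{d-m}y^m&x^d&0\\ \hline
\VV_4&s^1=\sB^m\oplus\sB^{d-m}&s^1=\sH,\ \ s^2=\sC&s^2=\sB/\tau\sC,\ \ s^4=\sC\\
\VV_3&s^0=V_3^m&s^1=V_3^+&s^1=V_3^-,\ \ s^3=V_3^+\\
\VV_2&&s^0=V_2&s^2=V_2\\
\VV_0&&&s^0=V_0
\end{array}
\]
For $\chi=1$ and $k>0$, the $\C[\xi]$-module $\Phi_0(\VV_k)$ is free and generated in negative degrees. Its restriction map to $H^\bullet_{\C^*}(X^\circ,\VV_k)$ is bijective in negative degrees and injective in degree zero. In particular,
\[
\Phi_0^{-2}(\VV_4)=\bar T\sB,\qquad\Phi_0^{-3}(\VV_3)=V_3^+,\qquad\Phi_0^{-1}(\VV_3)=\Delta V_3^+\oplus\theta V_3^-,\qquad\Phi_0^{-2}(\VV_2)=V_2.
\]
\end{lemma}

\begin{proof}
The first two columns follow from proper base change, \eqref{eq:restrict} and \eqref{eq:decomp}. The connected group $\GL$ acts trivially on stalks at the origin, so these vanish unless $\chi=1$. For $\chi=1$ and $k>0$, the stalk of $\VV_k$ at the origin is the part of $H^\bullet(X^\circ,\VV_k)$ in negative degrees. By the Gysin sequence and hard Lefschetz, it is the quotient by $\xi$ of the hypercohomology over $\PP X$. The last column now follows from \eqref{eq:Pm} and Lemma~\ref{lem:lefschetz}.

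Since $\C^*$ contracts $X$, the module $\Phi_0(\VV_k)$ is the equivariant cohomology of the stalk at the origin. This stalk lies in negative degrees of a single parity, which gives freeness. The costalk lies in positive degrees, which gives the claim about restriction.
\end{proof}

\section{The category of equivariant coherent $\D$-modules}\label{sec:category}

\subsection{The quiver description}
Passing to a smaller $Z$ amounts to keeping the objects whose composition factors are supported in it. On the quiver side, it amounts to setting some of the $V(M)$ equal to zero. So we may enlarge $Z$. Throughout this subsection we assume that, for each $a\leq d/2$, the set $Z$ contains a form with one root of multiplicity $a$ and $d-a$ further simple roots.

To a representation $V$ of $\Q$, with no relations imposed, we attach a morphism
\[
\nabla=[\a]+[\a^*]+[\b]+[\b^*]+[\g]+[\g^*]+[\e]+[\e^*]:\ \VV\longrightarrow\VV[1].
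\]
On $X^\circ$, the first six terms are defined using \eqref{eq:restrict} and \eqref{eq:decomp}.
\begin{itemize}
\item $[\a]$ is restriction to the $T_r$, followed by $\a$ and the projection onto $\sigma$-invariants.
\item $[\a^*]$ is $\a^*$, followed by the Gysin maps of the $T_r$ and the projection onto $\VV_4$.
\item $[\b]$ is restriction to the diagonals of the $U_m$, followed by $\b$. The term $[\b^*]$ is $\b^*$, followed by the Gysin maps of the diagonals.
\item $[\g]$ is restriction to $R$, followed by the projection onto the K\"unneth component $\sH$ and by $\g$. The term $[\g^*]$ is $\g^*$, followed by the inclusion of that component, the Gysin map of $R$, and the projection onto $\VV_4$.
\end{itemize}
These morphisms extend uniquely to $X$. Indeed, let $i$ be the inclusion of the origin, and let $M,M'\neq E$ be simple and not both of the form $P_a,P^\pm$. By Lemma~\ref{lem:stalks}, we have $\Hom(i^*M,i^!M'[k])=0$ for $k\leq2$.

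Now let $\chi=1$. A morphism $\VV_3\to\VV_0[1]$ is a linear map $H^{-1}(i^*\VV_3)=\theta V_3^-\to V_0$, and we let $[\e]$ be $\theta v\mapsto\e v$. A morphism $\VV_0\to\VV_3[1]$ is a linear map $V_0\to H^1(i^!\VV_3)$. Since $\PP_m$ has no odd cohomology, $H^1(i^!\VV_3)$ is the kernel of the restriction of $\Phi_0^1(\VV_3)=\xi\,\Phi_0^{-1}(\VV_3)$ to $X^\circ$. By \eqref{eq:Pm} this kernel is $\xi(\theta+\Delta\tau)V_3^-$. We let $[\e^*]$ be $w\mapsto\xi(\theta+\Delta\tau)\e^*w$.

We compute with three cohomological functors. The first is $\Phi_0$. The functor $\Phi_2$ is the equivariant cohomology of the stalk at $x^d$ for the torus $\operatorname{diag}(1,t)$, and $u$ denotes the class of the character $t$. The functor $\Phi_3$ is the equivariant cohomology of the stalk at $x^{d-m}y^m$ for the torus $K_m^0$, and $\vartheta\neq0$ denotes the class of its character $t/s$.

\begin{lemma}\label{lem:action}
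The morphism $\nabla$ acts as follows.
\begin{itemize}
\item[(a)] On $\Phi_3(\VV)=(\sB^m\oplus\sB^{d-m}\oplus V_3^m)[\vartheta]$:
\[
\nabla(b,b')=\tfrac12(\a b+\sigma\a b'),\qquad\nabla v=\vartheta\,(\a^*v,-\a^*\sigma v).
\]
\item[(b)] On $\Phi_2(\VV)=(\sC\oplus\sH\oplus V_3^+\oplus V_2)[u]$, for $c,\eta,v,w$ in the respective summands:
\[
\nabla c=e_+\a c,\qquad\nabla\eta=\g\eta,\qquad\nabla v=u\,\Pi\a^*v+\b v,\qquad\nabla w=u\,(\b^*w+\g^*w).
\]
\item[(c)] On $\Phi_0(\VV)$ when $\chi=1$, for $b\in\sB$, $v\in V_3^+$, $v'\in V_3^-$, $w\in V_2$, $w'\in V_0$:
\begin{gather*}
\nabla(\bar Tb)=\theta e_-\a b+\Delta e_+\a\Pi b,\qquad
\nabla v=\bar T\a^*v+\b v,\qquad
\nabla(\theta v')=\xi\bar TN^{-1}\a^*v'+\e v',\\
\nabla w=\Delta\b^*w,\qquad\nabla w'=\xi(\theta+\Delta\tau)\e^*w'.
\end{gather*}
\end{itemize}
The coefficients of the arrows in $\nabla$ form a basis of $\bigoplus_{M,M'}\Ext^1(M,M')$.
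\end{lemma}

\begin{proof}
On the stalk at a point of a divisor, the Gysin map of the divisor is multiplication by the weight of the normal line.

(a) The fibre of $\bigsqcup_kU_k$ over $x^{d-m}y^m$ consists of $(x,y)\in U_m$ and $(y,x)\in U_{d-m}$. At these two points the normal line $\Hom(l_1,l_2)$ has weight $\vartheta$ and $-\vartheta$ respectively.

(b) The normal line to the diagonal at $(x,x)$ has weight $u$. The torus acts trivially on $F$ and scales $\det$ by $t$. So the normal bundle of $R$ has class $u+(2-n)\omega$ on $F$. By the description of \eqref{eq:decomp}, the module $\Phi_2(L_\rho)$ equals $(C_\rho\oplus H_\rho)[u]$, and its complement is $(u+(2-n)\omega)C_\rho[u]$. The projection onto $\Phi_2(L_\rho)$ therefore sends $\omega c$ to $uc/(n-2)$. Together with \eqref{eq:gysin}, this gives the formula for $[\a^*]$. The formula for $[\g^*]$ follows from $\omega\sH=0$. The remaining terms are restrictions.

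(c) The terms involving $\e,\e^*$ hold by definition. All other terms lie in degrees $\leq0$, so by Lemma~\ref{lem:stalks} they may be computed on $\PP_m$ and $\PP_f$. There we use Lemma~\ref{lem:lefschetz} and the following facts. The Gysin map of $T_r$ sends $1$ to $T_r$, which projects to $\bar T_r$, and it sends $\theta$ to $T_r^2$. The class $\theta$ vanishes on the diagonal.

These formulas recover all eight linear maps from $\nabla$, so the coefficients of the arrows are linearly independent. By Lemma~\ref{lem:stalks}, their number equals the bound of Lemma~\ref{lem:bound} for $k=1$.
\end{proof}

We can therefore choose a surjection $\C\Q\to A$ with $\A_\chi\simeq\opmod A$, under which the arrows are dual to this basis. From now on we also regard $\a,\a^*,\dots$ as matrices with entries in $A$.

\begin{lemma}\label{lem:quadratic}
The relations $\I$ hold in $A/J^3$. Moreover, $\sum_{M,M'}\dim\EE^2(M,M')\leq\dim\operatorname{span}(\I)$, where the span is taken in $\C\Q$.
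\end{lemma}

\begin{proof}
A matrix coefficient of the action on $\Phi_i$ is a linear form on some $\EE^2(M,M')$. By Lemma~\ref{lem:yoneda}, every matrix coefficient of $\nabla^2$ on $\Phi_i(\VV)$ is thus a quadratic expression in the arrows that vanishes in $A/J^3$. We read these expressions from Lemma~\ref{lem:action}.

On $\Phi_3$ we obtain $\a^*\a$, $\a^*\sigma\a$ and $\a\a^*-\sigma\a\a^*\sigma$.

On $\Phi_2$, the components $\sH\to\sH$, $\sH\to V_3^+$ and $V_3^+\to\sH$ give the rest of (R1). Since $\sC$ is the image of $\Pi$, the components $\sC\to V_2$ and $V_2\to\sC$ give (R2). The components $V_3^+\to V_3^+$ and $V_2\to V_2$ give the second relation of (R3), and (R4).

On $\Phi_0$ we have $\Delta v=\xi v-\theta\tau v$ and $(\theta+\Delta\tau)v'=\xi\tau v'+\theta(1-\tau^2)v'$. We also have $N\tau+1-\tau^2=1-\Pi\tau$. Hence
\begin{gather*}
[\e][\a](\bar Tb)=\e\a(1-\tau\Pi)b,\qquad
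[\a^*][\e^*]w'=\xi^2\,\bar TN^{-1}(1-\Pi\tau)\a^*\e^*w',\\
[\e][\b^*]w=-\e\tau\b^*w,\qquad
[\b][\e^*]w'=\xi^2\b\tau\e^*w',\qquad
[\e][\e^*]w'=\xi\,\e(1-\tau^2)\e^*w'.
\end{gather*}
Modulo $\xi\Delta V_3^+$, the component of $\nabla^2(\theta v')$ in $\Phi_0(\VV_3)$ is $\xi\theta(\e^*\e+e_-\a N^{-1}\a^*)v'$. This gives (R5) and (R6).

For the inequality, we list the non-zero terms in the bound of Lemma~\ref{lem:bound} for $\EE^2(\VV_k,\VV_l)$ with $k\geq l$, each next to the relations that match it. The case $k<l$ is symmetric. For each of $O_0$, $O_2$, $O_3^a$ the space $H^2(BK^0)$ is a line, and for $a=d/2$ the swap of $x,y$ acts on it by $-1$. Terms at $O_0$ occur only for $\chi=1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
(k,l)&\text{orbit}&\text{term}&\text{relations}\\ \hline
(4,4)&O_3^a&\End(\sB^a\oplus\sB^{d-a})^{K/K^0}&\a^*\a,\ \a^*\sigma\a\\
(4,4),\ (4,3)&O_2&\End(\sH),\ \Hom(\sH,V_3^+)&\g^*\g,\ \b^*\g\\
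(4,2)&O_2&\Hom(\sC,V_2)&\b\a\Pi\\
(4,0)&O_0&\Hom(\sB/\tau\sC,V_0)&\e\a(1-\tau\Pi)\\
(3,3)&\text{all }O_3^a&\{\phi\in\End(V_3)\text{ graded}:\phi\sigma=-\sigma\phi\}&\text{first of (R3)}\\
(3,3)&O_2&\End(V_3^+)&\text{second of (R3)}\\
(3,3)&O_0&\End(V_3^-)&\text{third of (R5)}\\
(2,2)&O_2&\End(V_2)&\text{(R4)}\\
(2,0),\ (0,0)&O_0&\Hom(V_2,V_0),\ \End(V_0)&\e\tau\b^*,\ \e(1-\tau^2)\e^*
\end{array}
\]
It remains to check that the relations supply this many independent elements of $\C\Q$.

The relations (R1) span the same space as the paths $L\to P\to L$, $L\to D\to L$, $L\to D\to P$ and $P\to D\to L$, whose number matches the table. The paths $L_\rho\to P\to D$ are indexed by a basis of $B_\rho$, and so are the paths $L_\rho\to P\to E$. So (R2) gives $\dim C_\rho$ independent relations in each direction. The first two relations of (R5) give $\dim B_\rho-\dim C_\rho$ in each direction, because $\tau\Pi$ and $\Pi\tau$ are idempotents of rank $\dim C_\rho$.

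Each entry of the second relation of (R3), or of the third relation of (R5), contains a path $P\to D\to P$ or $P\to E\to P$ that occurs in no other relation. The first relation of (R3) gives one element at each $P_a$, and one in each direction between $P^+$ and $P^-$. These are non-zero, since our assumption on $Z$ joins every $P$-vertex to some $L_\rho$.

Finally, each of the remaining four relations is non-zero. For $\chi=1$ each involves a path through $P_1$, as $0<1-2/d<1$. For $\chi\neq1$, take $f\in Z$ squarefree. Every non-trivial character of $\mu_d$ occurs $d-2>0$ times in $H^1(Y_f)$, so some $H_\rho$ is non-zero and (R4) is non-zero.
\end{proof}

We call $D$ and $E$ the \emph{low} vertices, and we denote either of them by $\circ$.

\begin{lemma}\label{lem:paths}
In $\C\Q/\langle\I\rangle$ the ideal $J^3$ is spanned by paths with vertex sequences
\[
\circ\,P\,L\,P,\qquad P\,L\,P\,\circ,\qquad\circ\,P\,L\,\circ,\qquad\circ\,L\,P\,\circ,\qquad\circ\,P\,L\,P\,\circ.
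\]
In particular $J^5=0$. The same statements hold in $A$.
\end{lemma}

\begin{proof}
By (R1), (R3) and (R5), a path of length two with a low middle vertex is zero or is a combination of paths $PLP$. So it suffices to consider paths with no low interior vertex. The other vertices of such a path alternate between $P$ and $L$, and $LPL$ is zero by (R1). This leaves the listed sequences. By Lemma~\ref{lem:quadratic}, the associated graded algebra of $A$ is a quotient of $\C\Q/\langle\I\rangle$. This gives the statements for $A$.
\end{proof}

\begin{proof}[Proof of the Theorem on the Category of Equivariant $\D$-modules]
We first modify the arrows in $A$ by elements of $J^2$, so that all relations in $\I$ hold exactly. Lemmas~\ref{lem:quadratic} and~\ref{lem:paths} remain valid after any such modification.

Each relation in (R1), (R2), (R3) and (R5) starts or ends at some $L_\rho$, or joins two $P$-vertices. By Lemma~\ref{lem:paths}, the corresponding part of $J^3$ is zero. So these relations hold in $A$ for every choice of the arrows, and only (R4) and (R6) need attention. Below, $\phi$, $\psi$ and their variants denote direct sums over $\rho$ of linear maps between the spaces $B_\rho$ and $H_\rho$.

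Suppose that $\chi\neq1$. By Lemma~\ref{lem:paths},
\[
\b\b^*+\g\g^*\equiv\g\phi_1\a^*\b^*+\b\a\phi_2\g^*\pmod{J^4}.
\]
Replace $\g^*$ by $\g^*-\phi_1\a^*\b^*$ and $\g$ by $\g-\b\a\phi_2$. Then $\b\b^*+\g\g^*$ lies in $J^4$, so it equals $\b\a\phi\a^*\b^*$ for some $\phi$. After replacing $\b^*$ by $\b^*-e_+\a\phi\a^*\b^*$, the relation (R4) holds.

Suppose that $\chi=1$, so that there are no arrows $\g,\g^*$. By Lemma~\ref{lem:paths},
\[
\b\b^*=\b\a\phi_1\a^*\b^*,\quad
\e\tau\b^*=\e\a\phi_2\a^*\b^*,\quad
\b\tau\e^*=\b\a\phi_3\a^*\e^*,\quad
\e(1-\tau^2)\e^*=\e\a\phi_4\a^*\e^*.
\]
For any $\phi,\phi'$ put $\psi(\phi,\phi')=\phi+\Pi(\phi'-\tau\phi)$. The relations $\b\a\Pi=0$ and $\e\a\tau\Pi=\e\a$ already hold, and they give
\begin{gather*}
\b\a\,\psi(\phi,\phi')=\b\a\phi,\qquad\e\a\tau\,\psi(\phi,\phi')=\e\a\phi',\\
\b\a\tau N^{-1}=\b\a,\qquad\e\a(1-\tau^2)N^{-1}=-\e\a\tau.
\end{gather*}
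Recall that $\tau e_\pm=e_\mp\tau$ and $\tau\a=\a\tau$. It follows that the substitutions
\[
\b^*\longmapsto\b^*-e_+\a\,\psi(\phi_1,\phi_2)\,\a^*\b^*,\qquad
\e^*\longmapsto\e^*-e_-\a N^{-1}\psi(\phi_3,-\phi_4)\,\a^*\e^*
\]
make the first two and the last two expressions vanish, respectively.

In both cases we have found a surjection $\C\Q\to A$ whose kernel $I$ contains $\I$. Since $IJ+JI\subset J^3$, the span of $\I$ injects into $I/(IJ+JI)$. By Lemma~\ref{lem:yoneda}, the inclusion $\Ext^2\subset\EE^2$ and Lemma~\ref{lem:quadratic}, this injection is onto. Thus $I=\langle\I\rangle+IJ+JI$. Iterating this equality and using $J^5\subset\langle\I\rangle$, we conclude that $I=\langle\I\rangle$.
\end{proof}

\subsection{The representation type}
We return to arbitrary $Z$. Let $\Gamma_\chi$ be the graph with one edge for each pair of opposite arrows of $\Q$. The graph $\Gamma_1$ is bipartite, with the $P$-vertices forming one part.

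One algebra will appear twice. Suppose that, apart from isolated vertices, $\Gamma_\chi$ consists of $D$ joined by simple edges to at most two vertices. Suppose also that the relations kill the paths through $D$ and a linear combination, with non-zero coefficients, of the $2$-cycles at $D$. Then $J^3=0$. Only the projective cover of $D$ can have Loewy length three, and in that case it is injective. So $\A_\chi$ is of finite type by Lemma~\ref{lem:type}(b). We call this the \emph{short case}.

\begin{proof}[Proof of the Theorem on the Representation Type]
Let $k$ be the number of $a<d/2$ with $O_3^a\subset Z$. Every form with at least three roots has a root of multiplicity less than $d/2$, so $k\geq1$ if $\dim Z=4$.

\emph{Case 1: $\dim Z\leq3$ and $k\leq1$.} For $\chi\neq1$ we are in the short case. For $\chi=1$ we may enlarge $Z$ so that $k=1$ and, if $d$ is even, $O_3^{d/2}\subset Z$. Then $\Gamma_1$ is the path with vertices $P^+,D,P_a,E,P^-$, where the two ends are missing if $d$ is odd. The only paths of length two that can be non-zero are the $2$-cycles at $D$ and at $E$. At each of these vertices they satisfy one relation with non-zero coefficients. Lemma~\ref{lem:type}(b) applies and gives finite type.

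\emph{Case 2: $k\geq2$.} The graph $\Gamma_1$ contains a $4$-cycle $D,P_a,E,P_b$. Any further orbit of dimension three or four in $Z$ adds a vertex to the connected component of this cycle. Then $\A_1$ is wild by Lemma~\ref{lem:type}(a).

So assume that $Z=\ol{O_3^a}\cup\ol{O_3^b}$. For $\chi\neq1$ we are in the short case. For $\chi=1$, all paths through $D$ or $E$ vanish. As in \cite{LRW}, we separate these two nodes into sources $D,E$ and sinks $D',E'$. This does not change the non-simple indecomposables \cite[Theorem~2.10]{MV}.

The resulting algebra is obtained from the quiver of type $\tilde A_{2,2}$ on $P_a,P_b,D',E'$ by two one-point extensions. The extending modules are the radicals of the projectives at $D$ and $E$. Put $\tau_a=1-2a/d$ and $\tau_b=1-2b/d$. By (R4) and (R6), each radical is one-dimensional at all four vertices, with all four maps non-zero. They are therefore simple homogeneous regular modules, and their parameters are
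\[
\frac{\tau_a}{\tau_b}\qquad\text{and}\qquad\frac{(1-\tau_a^2)\,\tau_b}{(1-\tau_b^2)\,\tau_a}.
\]
These differ, because $\tau_a^{-2}\neq\tau_b^{-2}$. So the algebra is tubular of type $(2,2,2,2)$, and such algebras are tame and non-domestic \cite[Chapter~5]{Ri}.

\emph{Case 3: $k=1$ and $O_4^f\subset Z$.} At most one root of $f$ has multiplicity $\geq d/2$, so at least two have multiplicity $a$. The permutation representation of $K_f$ on these roots has at least two irreducible summands. Hence, in $\Gamma_1$, the vertex $P_a$ is joined to $D$, to $E$, and by at least two edges to vertices $L_\rho$. By Lemma~\ref{lem:type}(a), the category $\A_1$ is wild unless the component of $P_a$ is exactly $\tilde D_4$.

This condition excludes $O_3^{d/2}$ and any second four-dimensional orbit. It forces all roots of $f$ to have multiplicity $a$, and $K_f$ to be $2$-transitive on them. The stabilizer of a root in the image of $K_f$ in $\operatorname{PGL}_2$ is cyclic, and it acts freely and transitively on the other $n-1$ roots. So this image has order $n(n-1)$ and has an orbit of size $n$. Among the finite subgroups of $\operatorname{PGL}_2$, this leaves $S_3$ with $n=3$ and $A_4$ with $n=4$. These give the two forms in the statement. We now show that both are tame and domestic.

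Suppose that $\chi^a=1$. Then all $H_\rho$ vanish, and exactly two of the $B_\rho$ are non-zero, each of dimension one. Call the corresponding vertices $L'$ and $L''$, where $C_\rho=B_\rho$ for $L'$ and $C_\rho=0$ for $L''$. On these two spaces $\tau$ is the scalar $1-2/n$, while $\Pi$ is $1/\tau$ and $0$ respectively. Apart from isolated vertices, $\Gamma_\chi$ is a star with centre $P_a$ and leaves $L',L'',D$, together with $E$ if $\chi=1$.

Among the paths of length two between leaves, the relations kill all except those between $L''$ and $D$ and those between $L'$ and $E$. Let $z',z'',z_D,z_E$ be the $2$-cycles at $P_a$. The relations (R3) and (R5) say that $z''=-z'$, that $z_D$ is a non-zero multiple of $z'$, and that $z_E$ is a non-zero multiple of
\[
\frac{z'}{\tau-1/\tau}+\frac{z''}{\tau}=\frac{z'}{\tau(\tau^2-1)}.
\]
So the $2$-cycles at $P_a$ span a line, and each of them generates it. It follows that $J^3=0$, and that every indecomposable projective of Loewy length three is injective. Lemma~\ref{lem:type}(b) gives domestic tame type for $\chi=1$, and finite type otherwise.

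Suppose that $\chi^a\neq1$. There are no $P$-vertices. The edges at $D$ correspond to the irreducible summands of the $\chi^{-1}$-part of $H^1(Y_f)$, which has dimension $n-2\leq2$. This part is the only cohomology of a rank one sheaf on $F$ that vanishes at the roots. If $n=4$, an element of order three in $A_4$ fixes one root and one other point of $F$. By the Lefschetz formula, the trace of a lift to $K_f$ on this part has absolute value one. So $K_f$ does not act on it by scalars, and there is no double edge. We are therefore in the short case.
\end{proof}

\begin{remark}\label{rem:cubic}
Take $d=3$ and $Z=X$, and use the notation of the arXiv version of \cite{LRW}. For $\chi=1$, the modules $L',L'',D,P_1$ are their $S,Q_0,D_0,P$. The computation above confirms their quiver and all their relations except the vanishing of the $2$-cycles $\b_i\a_i$ at $p$. After rescaling the arrows, the correct relations at $p$ are
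\[
\b_1\a_1=\b_2\a_2=\b_3\a_3=\b_4\a_4,
\]
and this cycle is non-zero. The argument in \cite{LRW} obtains the vanishing of $\b_i\a_i$ from that of $\a_i\b_i$ by holonomic duality. However, duality sends a cycle at a self-dual vertex to a cycle at the same vertex.

The need for a correction already follows from Lemmas~\ref{lem:bound} and~\ref{lem:stalks}. They give $\dim\Ext^2(P,P)\leq3$, with one dimension from each of $O_3^1,O_2,O_0$, so there cannot be four independent quadratic relations at $p$. The effect is one additional indecomposable: the projective-injective module with Loewy layers $P$, $S\oplus D_0\oplus E\oplus Q_0$, $P$. The tameness proved in \cite{LRW} is unaffected.
\end{remark}

\section{Some local cohomology calculations}\label{sec:loccoh}

Let $S=\C[X]$, $Z=\ol{O_4^f}$ and $\chi=1$, and write $L$ for the module $L_\rho$ with $\rho$ trivial. For $a<d/2$, let $k_a$ be the number of $K_f$-orbits of roots of multiplicity $a$ or $d-a$. Let $t$ be the number of $a$ with $k_a>0$; sums below run over these $a$. Put $\iota=1$ if $f$ has a root of multiplicity $d/2$, and $\iota=0$ otherwise.

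\begin{theorem}
We have $H^{d-2}_Z(S)=E^{\oplus(t-1)}$, and $H^i_Z(S)=0$ for $i\neq d-3,d-2$. In the Grothendieck group of $\A_1$,
\[
[H_Z^{d-3}(S)]=[L]+\sum_a(k_a-1)\bigl([P_a]+[D]\bigr)+\iota\,[P^-].
\]
In particular, $Z$ is a cohomological complete intersection if and only if $t=1$.
\end{theorem}

\begin{proof}
The module $H^i_Z(S)$ corresponds to the Verdier dual of ${}^pH^{d+1-i}(\C_Z)$, and the simple modules in the statement are self-dual. By Lemma~\ref{lem:stalks}, the complex $L[-4]$ is a sheaf on $Z\setminus0$, and there is an exact sequence
\[
0\longrightarrow\C\longrightarrow L[-4]\longrightarrow\mathcal N\longrightarrow0.
\]
Here $\mathcal N$ is the sum of the extensions by zero of the constant sheaves of rank $k_a-1$ on the $O_3^a$, together with $P^-[-3]$ if $\iota=1$. The extension by zero of $\C_{O_3^a}[3]$ to $X^\circ$ is perverse, with composition factors $P_a$ and $D$. So $\C[4]$ is perverse on $Z\setminus0$, and it has the stated composition factors there. It follows that ${}^pH^j(\C_Z)=0$ for $j>4$, and that ${}^pH^j(\C_Z)=E\oo\tilde H^{j-1}(Z\setminus0)$ for $j\leq3$.

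The exact sequence descends to $\PP Z$. There $\mathcal N$ has no cohomology in degrees less than two. By \eqref{eq:Pm}, each of its $\sum(k_a-1)+\iota$ rank one summands contributes the line $\C\theta$ to $H^2$. The space $H^2(\PP Z,L[-4])=\bar TB_\rho$ has dimension $\sum k_a+\iota$. It maps onto $H^2(\PP Z,\mathcal N)$, by the restriction formula in Lemma~\ref{lem:lefschetz}. Hence $H^1(\PP Z)=0$ and $\dim H^2(\PP Z)=t$. The Gysin sequence now gives $\tilde H^j(Z\setminus0)=0$ for $j\leq1$ and $\dim H^2(Z\setminus0)=t-1$. This proves the first two claims.

Let $\mu$ be the multiplicity of $E$ in ${}^pH^4(\C_Z)$. By Lemma~\ref{lem:stalks}, the stalks at the origin of $L,P_a,D,P^-,E$ have Euler characteristics $\sum k_a+\iota$, $-2$, $1$, $-1$, $1$ respectively. The stalk of $\C_Z$ has Euler characteristic one, so
\[
1=\Bigl(\sum k_a+\iota\Bigr)-\sum(k_a-1)-\iota+\mu-(t-1)=\mu+1.
\]
Thus $\mu=0$.
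\end{proof}

\begin{thebibliography}{LRW}

\bibitem[AF]{AF} P.~Aluffi and C.~Faber, \emph{Linear orbits of $d$-tuples of points in $\PP^1$}, J. Reine Angew. Math. \textbf{445} (1993), 205--220; arXiv:alg-geom/9205005.

\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten and S.~Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) \textbf{28} (1983), 461--469.

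\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 759--772.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ke]{Ke} B.~Keller, \emph{$A$-infinity algebras in representation theory}, in: Representations of algebra, Vol.~I, Beijing Normal University Press, 2002, 74--86.

\bibitem[LP1]{LP1} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on alternating senary $3$-tensors}, arXiv:1809.08955.

\bibitem[LP2]{LP2} A.~C.~L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

\bibitem[LRW]{LRW} A.~C.~L\H{o}rincz, C.~Raicu and J.~Weyman, \emph{Equivariant $\D$-modules on binary cubic forms}, arXiv:1712.09932.

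\bibitem[LW]{LW} A.~C.~L\H{o}rincz and U.~Walther, \emph{On categories of equivariant $\D$-modules}, Adv. Math. \textbf{351} (2019), 429--478; arXiv:1806.02428.

\bibitem[LWe]{LWe} A.~C.~L\H{o}rincz and J.~Weyman, \emph{Local cohomology on a subexceptional series of representations}, arXiv:1910.13820.

\bibitem[MV]{MV} R.~Mart\'inez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem[Pe]{Pe} M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times2$ hypermatrices}, arXiv:1809.00352.

\bibitem[Ra]{Ra} C.~Raicu, \emph{Characters of equivariant $\D$-modules on Veronese cones}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2087--2108.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Vi]{Vi} K.~Vilonen, \emph{Perverse sheaves and finite dimensional algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 665--676.

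\end{thebibliography}

\end{document}
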